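\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{exa}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathsf E}
\newcommand{\PP}{\mathsf P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\operatorname{ov}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title[Exact asymptotics for jump processes]{Exact asymptotics for transition densities of jump processes with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The saddle point method is extended from L\'evy processes to Markov processes on the line without translation invariance. For a symmetric jump kernel which is only measurable and comparable to a truncated or superexponentially damped stable kernel, the transition density is expressed through the resolvent, up to a factor $1+o(1)$, in the whole region $|x-y|^2/t\to\infty$, $t\ge t_0$. For $|x-y|\le t^{1+\eps}$ the same formula follows from rough heat kernel bounds alone. In the plane it is false. As consequences we obtain (a) a ratio limit theorem; (b) an asymptotic separation of variables; (c) exact quenched asymptotics in ergodic media.
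\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to find exact asymptotics for the transition densities of jump processes whose coefficients depend on the position in an arbitrary measurable way. We first explain the idea.

Let $Z$ be a L\'evy process with $\E e^{\xi Z_t}=e^{t\Lambda(\xi)}<\infty$ for all real $\xi$. By moving the contour in the Fourier inversion formula, Knopova and Kulik \cite{KK} proved, under tail and regularity conditions, that
\be\label{KK}
p_t(x)\sim\frac{e^{t\Lambda(\xi)-\xi x}}{\sqrt{2\pi t\Lambda''(\xi)}},\qquad t\Lambda'(\xi)=x,\qquad t+x\to\infty,\quad t\ge t_0,\quad x\ge0.
\ee
They compared \eqref{KK} with the estimates of Chen, Kim and Kumagai \cite{CKK08,CKK11} for the process associated with the Dirichlet form $\frac12\iint(f(x)-f(y))^2J(x,y)\,dx\,dy$. Here $J$ is symmetric and measurable, and with $r=|x-y|$
\be\label{J}
J(x,y)\asymp r^{-1-\alpha}e^{-br^\beta}\quad(1<\beta<\infty)\qquad\text{or}\qquad J(x,y)\asymp r^{-1-\alpha}1_{r\le1}\quad(\beta=\infty),
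\ee
where $0<\alpha<2$, $b>0$, and $\asymp$ means that the ratio stays between positive constants. Those estimates have different constants in the exponents of the upper and lower bounds, so they leave an exponentially large factor undetermined. As noted in \cite[Example 3.4]{KK}, the Fourier method does not reach this class.

The kernel $p_t(x,y)$ of such a process is still invariant under shifts of time, and we use the corresponding transform
\[
G_z(x,y)=\int_0^\infty e^{-zt}p_t(x,y)\,dt,\qquad\re z>0 .
\]
Let $\lambda=\lambda(t,x,y)>0$ be the minimum point of the convex function $\lambda t+\ln G_\lambda(x,y)$, let $D(t,x,y)$ be the minimum value, and let $K(t,x,y)$ be the second derivative at that point. The saddle point formula for the inverse Laplace transform reads
\be\label{main}
p_t(x,y)\sim\frac1{\sqrt{2\pi K(t,x,y)}}\,e^{D(t,x,y)}.
\ee
For a L\'evy process, formal substitution of $e^{-\xi x}/\Lambda'(\xi)$, $\Lambda(\xi)=\lambda$, for $G_\lambda(0,x)$ turns \eqref{main} into \eqref{KK}. In general there is no L\'evy--Khinchin formula for $\ln G_z$, and it is not even clear that this logarithm exists. We prove by a weighted maximum principle that $G_z(x,y)$ has no zeros near the positive half-axis, and we derive \eqref{main} from this. The results are as follows.

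\smallskip
I. \emph{For every kernel \eqref{J} on the line and every $t_0>0$, relation \eqref{main} holds as $|x-y|^2/t\to\infty$, uniformly in $t\ge t_0$} (Theorem \ref{tJ}).

II. \emph{Rough bounds improve themselves.} Any heat kernel on the line, symmetric or not, which obeys bounds of Chen--Kim--Kumagai type and is doubling in time near the diagonal satisfies \eqref{main} for $\sqrt t\ll|x-y|\le t^{1+\eps}$ (Theorem \ref{tB}).

III. \emph{The restriction to the line is necessary.} For a truncated stable-like process in $\R^2$ the two sides of \eqref{main} can differ by an exponential factor (Example \ref{plane}).
\smallskip

Statement I covers moderate deviations, large deviations and the spatial tail at a fixed time. The diffusive region $|x-y|^2=O(t)$ has to be excluded, since there \eqref{main} fails already for Brownian motion.

Let us mention the closest earlier work. Translation invariant operators with light tails are studied in \cite{KK,GKPZ}. For periodic coefficients, exact asymptotics at distances $O(t)$ are known for diffusions \cite{HKN}, and a large deviation principle is known for jump processes \cite{PPZ}. Tilting in time is a standard tool in one-dimensional random media, see \cite{CGZ} and, for sharp asymptotics, \cite{CD}. In those papers the walk has nearest neighbour steps, so that passage times are sums of independent variables. Local limit theorems for walks on a strip and for uniformly elliptic inhomogeneous chains are proved in \cite{DG,DS}. Our tilted processes have neither independent passage times nor uniform ellipticity. In the truncated case at a fixed time, the square of our bound for their mixing length is smaller than $|x-y|$ only by a subpolynomial factor. The passage from a zero-free region to Gaussian behaviour uses a reflection argument of Michelen and Sahasrabudhe \cite{MS} and Eremenko and Fryntov \cite{EF}. Other borrowed ideas are credited where they occur.

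In Section \ref{s2} we prove \eqref{main} under abstract conditions on the tilted process. Section \ref{s3} verifies them from rough bounds. Section \ref{s4} removes the upper restriction on the distance and contains the examples. Section \ref{s5} makes the asymptotics more explicit.

\section{The main result}\label{s2}

\subsection{Preliminaries}
By a \emph{heat kernel} we mean a positive continuous function $p_t(x,y)$, $t>0$, $x,y\in\R$, which satisfies the Chapman--Kolmogorov equation, $\int p_t(x,y)\,dy\le1$, and $\sup_tp_t(x,y)<\infty$ for $x\ne y$. Positive constants $c,C$ may change from line to line. For measures $\pi,\pi'$ we write $\ov(\pi,\pi')$ for the mass of $\pi\wedge\pi'$. We put $R=|x-y|>0$.

Let $T$ be a random variable with density $e^{-\lambda t}p_t(x,y)/G_\lambda(x,y)$. Its mean and variance are
\[
m(\lambda)=-\partial_\lambda\ln G_\lambda(x,y),\qquad\sigma^2(\lambda)=\partial^2_\lambda\ln G_\lambda(x,y).
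\]
The function $m$ decreases strictly to $0$. Thus the saddle point $\lambda(t,x,y)$ is the unique solution of $m(\lambda)=t$, and it exists as soon as $m$ takes a value greater than $t$.

Fix $\mu>0$ and $y$, and put $h(w)=G_\mu(w,y)$. For $w\ne y$ define
\be\label{doob}
P_s(w,dv)=e^{-\mu s}p_s(w,v)\frac{h(v)}{h(w)}\,dv+d_s(w)\delta_y(dv),\qquad d_s(w)=\frac1{h(w)}\int_0^se^{-\mu t}p_t(w,y)\,dt,
\ee
and let $P_s(y,\cdot)=\delta_y$. This is a Markov semigroup, the Doob transform of $p$. Given a time step $\tau$, let $(X_k)$ be the chain with kernel $P_\tau$. It is absorbed at $y$ at an a.s.\ finite time $S_*$, which for $X_0=x$ and $\mu=\lambda$ has the law of $\lceil T/\tau\rceil$. For a level $q<y$ put
\[
S_q=\min\{k:X_k\ge q\},\qquad\Pi_q(w,\cdot)=\PP_w(X_{S_q}\in\cdot).
\]

\subsection{Formulation and discussion}
Consider a sequence of triples $(\lambda,x,y)$, together with scales $\tau,\ell>0$ and parameters $N\ge N_0$, $\delta\in(0,1]$ depending on the triple. Here $N_0$ is a large absolute constant. We assume
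\[
1/N\le\lambda\tau\le1,\qquad n:=R/\ell\to\infty .
\]

\begin{theorem}\label{t1}
Assume that, for fixed $a\in(0,1)$, $A>0$ and all $\mu\in[\lambda/2,2\lambda]$, the following hold.

$(H_1)$ $\int e^{|v-w|/\ell}P_\tau(w,dv)\le2$ for all $w$.

$(H_2)$ $P_{k\tau}(w,I\setminus\{y\})\le\exp\big(N+N\dist(w,I)/\ell-k/N\big)$ for all $w$, all $k\ge1$ and all intervals $I$ of length $\ell$.

$(H_3)$ $\ov(P_s(w,\cdot),P_{2s}(w,\cdot))\ge a$ and $d_s(x)\le n^A(s/\tau)^{1+a}$ for all $w$ and $s\le\tau$.

$(H_4)$ $\ov(\Pi_q(w,\cdot),\Pi_q(w',\cdot))\ge\delta$ for $q<y$ and $w,w'\le q-N\ell$. The mirror image of this condition holds to the right of $y$.

$(H_5)$ $\delta^2n/(N^{10}\ln^3n)\to\infty$.

\noindent Then, with $m=m(\lambda)$ and $\sigma=\sigma(\lambda)$, we have $\sigma^2\ge c\tau^2n$ eventually, and
\be\label{llt}
\sup_{t>0}\left|\sqrt{2\pi}\,\sigma\,\frac{e^{-\lambda t}p_t(x,y)}{G_\lambda(x,y)}-e^{-(t-m)^2/2\sigma^2}\right|\to0 .
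\ee
In particular, \eqref{main} holds if $\lambda=\lambda(t,x,y)$.
\end{theorem}

\begin{rem}[On the conditions]
Conditions $(H_1)$ and $(H_2)$ say that the tilted process makes steps of size $\ell$ and does not linger. Condition $(H_3)$ does the work of the Cram\'er and Hartman--Wintner conditions in \cite{KK}. Condition $(H_4)$ is where the dimension matters. All of $(H_1)$--$(H_4)$ remain true when $N$ is increased. In Section \ref{s4} it is essential that $(H_5)$ contains no power of $\delta$ higher than the second.
\end{rem}

\subsection{Proof}
We take $\ell$ as the unit of length. Each estimate below has a mirror image, which we use without comment.

\emph{Step 1: the paths of the chain.} Apply $(H_2)$ after the first visit to a unit interval $I$. This gives
\be\label{occ}
\sum_{k\ge0}\PP_w(X_k\in I\setminus\{y\})\le1+\sum_{k\ge1}\big(1\wedge e^{N-k/N}\big)\le2N^2 .
\ee
Summing $(H_1)$ over the unit intervals to the left of a point $q$, we get for $s\ge0$
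\be\label{over}
\PP_w(X_k<q\text{ and }X_{k+1}\ge q+s\text{ for some }k)\le7N^2e^{-s}.
\ee
Next we show that for $w\le y$
\be\label{back}
\PP_w\Big(\max_k\dist(X_k,[w,y])\ge s\Big)\le CN^2e^{-s/(16N^2)} .
\ee
We may assume $j:=s/(8N^2)\ge1$. By $(H_1)$, the chain reaches $(-\infty,w-s]$ within $s/2$ steps with probability at most $2^{s/2}e^{-s}$. If it gets there later, it must afterwards step from $(-\infty,w)$ to $[w,\infty)$. By \eqref{over}, such a step starts below $w-j$ with probability at most $7N^2e^{-j}$. By $(H_2)$, the chain visits $[w-j,w)$ after time $s/2$ with probability at most $2j\sum_{k>s/2}e^{2Nj-k/N}\le Ce^{-j}$. So excursions to the left of $w$ contribute at most $CN^2e^{-s/(8N^2)}$. For excursions to the right of $y$, use \eqref{over} at the level $y$ and then the mirror image of this bound, both with $s/2$ in place of $s$. This proves \eqref{back}.

Put $L=N^3/\delta$. By \eqref{occ}, the mean number of visits to $I\setminus\{y\}$ is at most $2N^2$ times the probability of reaching $I$. Summing over $I$ with the help of \eqref{back}, we obtain
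\be\label{sum}
\E_xS_*\le CN^2(n+N^3),\qquad\E_w\sum_{k<S}e^{|X_k-w|/L}\le CN^2L .
\ee
In the second bound either $S=S_q$ with $q<y$ and $0\le q-w\le2L$, or $S=S_*$ with $|w-y|\le2L$.

Finally, for $q<y$ and $w,w'\le q-L$,
\be\label{mix}
1-\ov(\Pi_q(w,\cdot),\Pi_q(w',\cdot))\le Ce^{-N/2}.
\ee
Indeed, take levels $q_0<\dots<q_i=q$ with spacing $2N$, where $i=\lfloor L/2N\rfloor$, and let $\Delta_j$ be the left side of \eqref{mix} at the level $q_j$. The positive and negative parts of $\Pi_{q_j}(w,\cdot)-\Pi_{q_j}(w',\cdot)$ have mass $\Delta_j$. By \eqref{over}, each puts mass at most $7N^2e^{-N}$ to the right of $q_{j+1}-N$. Hence $(H_4)$ gives $\Delta_{j+1}\le\Delta_j-\delta(\Delta_j-7N^2e^{-N})$, and so $\Delta_i\le(1-\delta)^i+7N^2e^{-N}$.

\emph{Step 2: absence of zeros.} For real $\eta$ put $U(w)=U_\eta(w)=G_{\mu+i\eta}(w,y)/h(w)$ and $U(y)=1$. Then $|U|\le1$, and for $w\ne y$
\be\label{U}
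U(w)=e^{-i\eta s}\int_{v\ne y}U(v)P_s(w,dv)+\frac1{h(w)}\int_0^se^{-(\mu+i\eta)t}p_t(w,y)\,dt .
\ee
Therefore $|U-P_\tau U|\le|\eta|\tau P_\tau|U|$. Introduce
\[
W(w)=\sup_v|U(v)|e^{-|v-w|/L}>0,\qquad\text{so that}\qquad W(v)\le W(w)e^{|v-w|/L}.
\]
By $(H_1)$, $P_\tau|U|\le2W$. For $S$ as in \eqref{sum}, optional stopping yields
\be\label{dyn}
|U(w)-\E_wU(X_S)|\le2|\eta|\tau\,\E_w\sum_{k<S}W(X_k)\le C|\eta|\tau N^2L\,W(w).
\ee
We claim that
\be\label{osc}
|U(w)-U(w')|\le C\big(|\eta|\tau N^2L+e^{-N/2}\big)W(w),\qquad|w-w'|\le L .
\ee
If $q:=(w\vee w')+L<y$, apply \eqref{dyn} with $S=S_q$ to both points. The remaining difference $|\Pi_qU(w)-\Pi_qU(w')|$ is at most $Ce^{-N/2}W(w)$, by \eqref{mix} on $[q,q+N]$ and by \eqref{over} beyond $q+N$. The case $(w\wedge w')-L>y$ is symmetric. Otherwise both points lie within $2L$ of $y$, and we apply \eqref{dyn} with $S=S_*$.

Choose $N_0$ large and $c$ small. Then the right side of \eqref{osc} is at most $W(w)/4$ whenever
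\[
|\eta|\le r_0:=c\delta/(\tau N^5),
\]
and $r_0\le\lambda/2$. Fix $w$ and take $v$ with $|U(v)|e^{-|v-w|/L}\ge\frac34W(w)$. Then $W(v)\le\frac43|U(v)|$. Suppose that $|v-w|>L$, and let $v'$ be the point between $v$ and $w$ at distance $L$ from $v$. By \eqref{osc}, $|U(v')|\ge\frac23|U(v)|$. This gives $W(w)\ge\frac e2W(w)$, which is impossible. Hence $|v-w|\le L$, and \eqref{osc} gives $|U(w)|\ge W(w)/2>0$.

Since $\mu\in[\lambda/2,2\lambda]$ was arbitrary, the function
\[
\Phi(z)=\ln\big(G_{\lambda+z}(x,y)/G_\lambda(x,y)\big),\qquad\Phi(0)=0,
\]
is analytic for $|z|<r_0$. By \eqref{sum} and $(H_5)$, eventually
\be\label{ridge}
\re\Phi(z)\le\Phi(\re z)\le\tfrac\lambda2\,m(\lambda/2)\le CN^2(n+N^3)\le n^2 .
\ee
From now on $\mu=\lambda$.

\emph{Step 3: decay along the line of integration.} We use the averaging device of the zero-two law \cite{OS}. Let $s\le\tau$ and $|\eta|s\le\pi$, and put $\bar P=(P_s+P_{2s})/2$. Averaging \eqref{U} over the times $s$ and $2s$ gives $|U|\le Q|U|+\bar P(\cdot,\{y\})$ on $\R\setminus\{y\}$. Here $Q\le\bar P$ is the variation of the complex kernel $(P_s+e^{-i\eta s}P_{2s})/2$ restricted to $\R\setminus\{y\}$. The part common to $P_s$ and $P_{2s}$ is either located at $y$ or multiplied in modulus by $\cos(\eta s/2)$. So by $(H_3)$ the mass of $Q$ is at most $1-c\eta^2s^2$. After $k$ iterations,
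\be\label{damp}
|U_\eta(x)|\le e^{-ck\eta^2s^2}+d_{2ks}(x).
\ee
By $(H_1)$, $d_{n\tau/2}(x)\le2^{\lceil n/2\rceil}e^{-n}\le2e^{-n/2}$. Taking $s=\tau$ and $k=\lfloor n/4\rfloor$, we obtain
\be\label{mid}
|U_\eta(x)|\le Ce^{-cn\tau^2\eta^2},\qquad|\eta|\le\pi/\tau .
\ee
For $B:=|\eta|\tau/\pi\ge1$ take $s=\tau/B$ and $k=\lfloor nB^\gamma/4\rfloor$, where $\gamma>0$ and $(1-\gamma)(1+a)>1$. The bound for $d_s(x)$ in $(H_3)$ holds trivially for $s>\tau$ as well, so
\[
d_{2ks}(x)\le\min\big\{2e^{-n/2},\,n^{A+2}B^{-(1-\gamma)(1+a)}\big\}\le Ce^{-cn}B^{-1-c}.
\]
Together with \eqref{damp} this gives
\be\label{far}
\int_{|\eta|\ge\pi/\tau}|U_\eta(x)|\,d\eta\le C\tau^{-1}e^{-cn}.
\ee

\emph{Step 4: the Taylor expansion.} Put $\theta=r_0/(8\ln n)$. We show that
\be\label{tay}
\big|\Phi(z)+mz-\tfrac12\sigma^2z^2\big|\le2(\sigma^2+3r_0^{-2})|z|^3/\theta,\qquad|z|\le\theta/2 .
\ee
By scaling, let $r_0=1$. By \eqref{ridge} and the Borel--Carath\'eodory inequality, $|\Phi'|\le Cn^2$ for $|z|\le3/4$. Following \cite{MS,EF}, fix $\eta_0\in(0,\theta]$ and consider the harmonic function
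\[
F(s,\eta)=\re\Phi(s+i\eta)-\re\Phi(s+i(2\eta_0-\eta)),\qquad|s|\le\tfrac12,\quad0\le\eta\le\eta_0 .
\]
It is nonnegative on the bottom side by \eqref{ridge}, vanishes on the top side, and satisfies $|F|\le Cn^2(\eta_0-\eta)$. The maximum principle gives
\[
F(s,\eta)\ge-Cn^2\theta\,\sin\Big(\frac{\eta_0-\eta}\theta\Big)\frac{\cosh(s/\theta)}{\cosh(1/(2\theta))} .
\]
Divide by $\eta_0-\eta$ and let $\eta\to\eta_0$. We get $\im\Phi'(s+i\eta_0)\ge-Cn^{-2}\ge-\theta$ for $|s|\le\theta$. Write $\Phi'(z)=\sum c_kz^k$. The coefficients are real, with $c_0=-m$ and $c_1=\sigma^2$. Since $|\sin k\phi|\le k\sin\phi$ on $[0,\pi]$,
\[
|c_k|\theta^k\le\frac{2k}\pi\int_0^\pi\big(\im\Phi'(\theta e^{i\phi})+2\theta\big)\sin\phi\,d\phi\le k\theta(\sigma^2+3),\qquad k\ge1,
\]
and \eqref{tay} follows.

By $(H_5)$, $n\tau^2\theta^2/\ln n\to\infty$. Comparing \eqref{tay} with \eqref{mid} at $z=i\theta/2$ gives $\sigma^2\theta^2\ge cn\tau^2\theta^2-C$. Cauchy's estimate gives $\sigma^2\le Cn^2/r_0^2$. Hence
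\be\label{var}
c\tau^2n\le\sigma^2\le C\tau^2n^3,\qquad\sigma\theta\to\infty .
\ee

\emph{Step 5: inversion.} By \eqref{far} and the continuity of $p$,
\[
\sigma\,\frac{e^{-\lambda t}p_t(x,y)}{G_\lambda(x,y)}=\frac\sigma{2\pi}\int_\R e^{i\eta t}U_\eta(x)\,d\eta .
\]
By \eqref{mid}, \eqref{far} and \eqref{var}, the region $|\eta|>\theta/16$ contributes at most $Cn^{3/2}e^{-cn\tau^2\theta^2}\to0$. For $|\eta|\le\theta/16$, \eqref{tay} gives $|U_\eta(x)|\le e^{-\sigma^2\eta^2/4}$ eventually. It also gives $e^{ism/\sigma}U_{s/\sigma}(x)\to e^{-s^2/2}$ for each $s$. Dominated convergence proves \eqref{llt}. \qed

\section{Explicit conditions: rough heat kernel bounds}\label{s3}

In an estimate of a kernel, $r$ denotes the distance between its two arguments. Fix $\beta\in(1,\infty]$ and put
\[
u(t)=(\ln(1/t))^{1/\beta},\qquad\zeta(t)=(\ln(1/t))^{1-1/\beta}.
\]
We say that $(B)$ holds if there are $a\in(0,1)$, $A>1$ and $t_1\in(0,1/e)$ such that for $t\le t_1$:

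$(B_1)$ $p_t\le t^{-A}$ everywhere, and $p_t\ge t^A$ for $r\le u(t)$;

$(B_2)$ $p_t\le t^ae^{-a\zeta(t)r}$ for $r\ge t^a$;

$(B_3)$ $p_t\le Ap_{2t}$ for $r\le3$.

\noindent Moderate deviations also require a condition for large times:

$(G)$ for $t\ge1$ we have $p_t\le At^{-1/2}e^{-ar/\sqrt t}$ everywhere, and $p_t\ge at^{-1/2}$ for $r\le\sqrt t$.

\begin{theorem}\label{tB}
Under $(B)$ there are $\eps,v_0>0$ such that the saddle point exists and \eqref{main} holds as $t\to\infty$, uniformly for $v_0t\le R\le t^{1+\eps}$. Under $(B)$ and $(G)$, the restriction $R\ge v_0t$ can be replaced by $R^2/t\to\infty$.
\end{theorem}

\subsection{Assumptions $(H_2)$ and $(H_4)$}
We avoid estimating the unknown function $h$ by using its excessiveness. Put $g_\kappa=\kappa G_{3\kappa}$. For $\kappa\ge\lambda$ and $\mu\le2\lambda$, the resolvent identity gives
\be\label{exc}
\int g_\kappa(w,v)h(v)\,dv\le h(w),\qquad g_\kappa(w,y)\le\kappa h(w).
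\ee
So a bound for $p_s/g_\kappa$ controls both terms in \eqref{doob}. Since $\sup p_t$ does not increase with $t$, we get in particular
\be\label{H2}
P_{k\tau}(w,I\setminus\{y\})\le e^{-k\lambda\tau/2}\,\frac{\sup p_\tau}{\inf_{v\in I}g_\kappa(w,v)} .
\ee

For $(H_4)$ we exchange the ends of two paths, in the spirit of \cite{KM}; the factors $h$ then cancel. The square root below is the one familiar from Birkhoff's contraction coefficient \cite{Bi}. Put $\Gamma=\sum_{k\ge1}e^{-\mu k\tau}p_{k\tau}$.

\begin{lem}\label{swap}
Let $w,w'\le q_1<q_2<q<y$, and let $\mathcal G\subset[q_1,q_2)\times[q_2,q)$ be a Borel set. Assume that $(X_{S_{q_1}},X_{S_{q_2}})\in\mathcal G$ with probability at least $1/2$ under both $\PP_w$ and $\PP_{w'}$. If $\varphi\le1$ and
\be\label{cross}
p_\tau(z,v')\,p_\tau(z',v)\ge\varphi\,\Gamma(z,v)\,\Gamma(z',v')\qquad\text{for all }(z,v),(z',v')\in\mathcal G,
\ee
then $\ov(\Pi_q(w,\cdot),\Pi_q(w',\cdot))\ge\sqrt\varphi/60$.
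\end{lem}

\begin{proof}
Let $\pi$ be the restriction of $\Pi_{q_1}(w,\cdot)$ to $[q_1,q_2)$. Under $\PP_w$, let $f_1$ be the density of $X_{S_{q_2}}$ on the event in the lemma, and let $f_2$ be the density off $y$ of $X_{S_{q_1}+1}$ on the event $\{X_{S_{q_1}}<q_2\}$. Since $\mu\tau\le2$,
\[
f_1(v)\le\int1_{\mathcal G}(z,v)\Gamma(z,v)\frac{h(v)}{h(z)}\,\pi(dz),\qquad f_2(v)\ge e^{-2}\int p_\tau(z,v)\frac{h(v)}{h(z)}\,\pi(dz).
\]
Put $f=(f_1+f_2)/2$, and mark by primes the same objects for $w'$. On the two events the respective stopping times do not exceed $S_q$, so $\int f(v)\Pi_q(v,\cdot)\,dv\le\Pi_q(w,\cdot)$. Hence the required overlap is at least $o=\int f\wedge f'$. By \eqref{cross},
\[
e^{-4}\varphi f_1(v)f_1'(v')\le f_2(v')f_2'(v)\le4f(v')f'(v).
\]
Integrate over $v\in E=\{f\ge f'\}$ and $v'\notin E$. The right side gives at most $o^2$, because $\int_{E^c}f+\int_Ef'=o$. Both $\int_Ef_1$ and $\int_{E^c}f_1'$ are at least $\frac12-2o$. Thus either $o>1/8$ or $o^2\ge e^{-4}\varphi/16$.
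\end{proof}

Suppose that $(H_1)$ and $(H_2)$ hold, and put $\rho=4\ell\ln N$. By \eqref{over}, a given level is overshot by more than $\rho$ with probability at most $7N^{-2}$. So we may take $q_1=q-N\ell$, $q_2=q_1+2\rho$ and $\mathcal G=[q_1,q_1+\rho]\times[q_2,q_2+\rho]$. As $\Gamma\le2\sup p_\tau/(\lambda\tau)$, condition $(H_4)$ holds with
\be\label{H4}
\delta=c\lambda\tau\inf_{r\le3\rho}p_\tau\big/\sup p_\tau .
\ee

\subsection{The choice of scales}
We use the usual chaining argument. If $p_t\ge p_*$ for $r\le r_*$, then $p_{jt}\ge p_*^j(r_*/2)^{j-1}$ for $r\le jr_*/2$. Apply it with $j=\lfloor2r/r_*\rfloor+1$, and integrate over $t\in[1/(2\kappa),1/\kappa]$ under $(B_1)$, or over $t\in[1/\kappa,2/\kappa]$ under $(G)$. This gives, respectively,
\be\label{glow}
g_\kappa\ge\kappa^{-C}e^{-C\zeta(1/\kappa)r}\quad(\kappa\ge1/t_1),\qquad\qquad g_\kappa\ge c\sqrt\kappa\,e^{-C\sqrt\kappa\,r}\quad(\kappa\le1).
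\ee

\begin{lem}\label{rough}
Assume $(B)$. Let $\lambda\ge\lambda_0>0$, $R\ge1$ and $\kappa=\max(\lambda,1/\lambda_0,1/t_1)$. Then $(H_1)$--$(H_4)$ hold with $\tau=\kappa^{-M}$, $\ell=2/(a\zeta(\tau))$, $N=\kappa^{C}$ and $\delta=\kappa^{-C'}$, where $M,C,C'$ depend only on the constants in $(B)$.
\end{lem}

\begin{proof}
We have $\zeta(\tau)=M^{1-1/\beta}\zeta(1/\kappa)$. For large $M$, $(B_2)$ and \eqref{glow} therefore give
\[
p_s\le s^{a/2}e^{-r/\ell}g_\kappa,\qquad s\le\tau,\quad r\ge\tau^a .
\]
By \eqref{exc}, the integral of $e^{|v-w|/\ell}P_s(w,dv)$ over $\{v\ne y:|v-w|\ge\tau^a\}$ is at most $\tau^{a/2}$, and
\be\label{death}
d_s(w)\le\kappa s^{1+a/2}e^{-|w-y|/\ell},\qquad s\le\tau,\quad|w-y|\ge\tau^a .
\ee
For large $M$ this proves $(H_1)$ and the second part of $(H_3)$. Moreover, $P_s(w,\cdot)$ gives mass at least $1/2$ to $\{y\}\cup[w-3,w+3]$. On this set $P_s\le CP_{2s}$, by $(B_3)$ and $d_s\le d_{2s}$. This proves the first part of $(H_3)$. So far we have used only that $\kappa\ge\max(\lambda,1/t_1)$.

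Since $\lambda\tau\ge\kappa^{-M-1}$, \eqref{H2} and \eqref{glow} give $(H_2)$ with $N=\kappa^C$. Then $\rho\le Cu(\tau)$, and chaining gives $p_\tau\ge\tau^C$ for $r\le3\rho$. Now \eqref{H4} gives $(H_4)$.
\end{proof}

\begin{lem}\label{moder}
Assume $(B)$ and $(G)$. If $\lambda$ is small and $R\sqrt\lambda$ is large, then $(H_1)$--$(H_4)$ hold with $\tau\asymp1/\lambda$, $\ell\asymp1/\sqrt\lambda$ and constant $N,\delta$.
\end{lem}

\begin{proof}
The preceding proof, with $\kappa=1/t_1$, gives the first part of $(H_3)$ for $s\le s_0:=t_1^M$. For $s\ge s_0$, conditions $(B)$ and $(G)$ and the Chapman--Kolmogorov equation give, for some $c_1>0$ and every $Q$,
\be\label{gau}
p_s\le Cs^{-1/2}e^{-4c_1r/\sqrt s},\qquad p_s\ge c_Qs^{-1/2}\quad\text{for }r\le Q\sqrt s .
\ee
Put $\tau=\eps/\lambda$ with a small constant $\eps\le s_0$. For $s_0\le s\le\tau$, \eqref{glow} with $\kappa=\eps/s$ gives
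\be\label{m1}
p_s\le Ce^{-c_1r/\sqrt s}g_{\eps/s}.
\ee
By \eqref{exc}, for large $Q$ the set $\{y\}\cup\{v:|v-w|\le Q\sqrt s\}$ carries at least half of $P_s(w,\cdot)$. There $P_s\le CP_{2s}$ by \eqref{gau}. This completes the first part of $(H_3)$.

Next let $r\ge\sqrt\tau$ and $s\le\tau$. Using \eqref{gau} for $s\ge s_0$ and $(B_2)$ for $s\le s_0$, we get
\[
p_s\le C(s/\tau)^a\tau^{-1/2}e^{-2c_1r/\sqrt\tau}\le C(s/\tau)^ae^{-c_1r/\sqrt\tau}g_\lambda .
\]
Hence $d_s(w)\le C(s/\tau)^{1+a}e^{-c_1|w-y|/\sqrt\tau}$ for $|w-y|\ge\sqrt\tau$, which gives the second part of $(H_3)$. Together with \eqref{m1} it also gives $\int e^{c_1|v-w|/\sqrt\tau}P_\tau(w,dv)\le C$. By Jensen's inequality, $(H_1)$ holds with $\ell=C\sqrt\tau$. Finally, $(H_2)$ and $(H_4)$ follow from \eqref{H2}, \eqref{H4}, \eqref{glow} and \eqref{gau}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tB}]
We first locate the saddle point as $R\to\infty$. Under $(H_1)$ a step has mean length at most $\ell$, so $R\le\ell\,\E_xS_*$ and
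\be\label{mlow}
m(\lambda)\ge\tau(R/\ell-1).
\ee
By Lemma \ref{rough}, $m(1)\ge cR$. Thus for large $v_0$ and $R\ge v_0t$ the saddle point exists and exceeds $1$. Under $(G)$, Lemma \ref{moder} gives $m(Q^2/R^2)\ge cR^2/Q^2$ for each large fixed $Q$. Thus if $R^2/t\to\infty$, the saddle point exists and $R\sqrt\lambda\to\infty$. In the other direction, for large $\lambda$, \eqref{glow} and $G_{\lambda/2}(x,y)\le C$ give
\be\label{mup}
t=m(\lambda)\le\frac2\lambda\ln\frac{G_{\lambda/2}(x,y)}{G_\lambda(x,y)}\le CR\,\frac{\ln\lambda}\lambda .
\ee

It suffices to treat sequences along which either $\lambda\to0$ or $\lambda\ge\lambda_0>0$. In the first case Lemma \ref{moder} applies, and $n\asymp R\sqrt\lambda\to\infty$ gives $(H_5)$. In the second case Lemma \ref{rough} applies, with $n\ge cR$. By \eqref{mup} and $R\le t^{1+\eps}$ we have $\kappa\le CR^{2\eps}$, so $(H_5)$ holds if $\eps$ is small.
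\end{proof}

\section{Explicit conditions: arbitrary distances}\label{s4}

\subsection{Comparison with compound Poisson kernels}
Put $\nu(z)=(1+|z|)^{-1-\alpha}e^{-b|z|^\beta}$ if $\beta<\infty$, and $\nu=1_{[-1,1]}$ if $\beta=\infty$. We add the condition
\[
\sum_{j\ge1}\frac{(at)^j}{j!}\nu^{*j}(r)\le p_t\le\sum_{j\ge1}\frac{(At)^j}{j!}\nu^{*j}(r),\qquad t\le t_1,\quad r\ge3.\leqno(S)
\]

\begin{theorem}\label{tS}
Assume $(B)$ and $(S)$ with the same $\beta$, and let $t_0>0$. Then \eqref{main} holds as $R\to\infty$, uniformly for $t_0\le t\le R/v_0$. If $(G)$ holds as well, then \eqref{main} holds as $R^2/t\to\infty$, uniformly for $t\ge t_0$.
\end{theorem}

\begin{proof}
The proof of Theorem \ref{tB} covers sequences with bounded $\lambda$, so let $\lambda\to\infty$. Write
\[
\xi=\ln\lambda,\quad u=u(1/\lambda),\quad\zeta=\zeta(1/\lambda),\quad k=\lceil\ln^2\xi\rceil,\quad\tau=\eps/\lambda,\quad\ell=Qu,\quad N=\xi^2,
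\]
with a small constant $\eps$ and a large constant $Q\ge12$. We verify $(H_1)$--$(H_3)$, and then $(H_4)$ through Lemma \ref{swap} with
\be\label{phi}
\varphi=\lambda^{-1}\xi^{k/3}.
\ee
By \eqref{mup}, $n\ge c\lambda/\xi^2$. Since $k\to\infty$, this choice of $\varphi$ gives $(H_5)$.

\emph{Conditions $(H_1)$--$(H_3)$.} Integrating $(S)$ over $t\in[1/\lambda,2/\lambda]$ gives
\be\label{gS}
g_\lambda\ge c\sum_{j\ge1}\frac{(a/\lambda)^j}{j!}\nu^{*j}(r),\qquad r\ge3 .
\ee
Let $s\le\tau$. In the upper bound for $p_s$, the terms with $j\ge r/\ell$ sum to at most $C(A\eps/a)^{1\vee(r/\ell)}g_\lambda$. The terms with $j<r/\ell$ vanish if $\beta=\infty$. If $\beta<\infty$, they occur only when $\zeta r>Q\xi$, and by convexity
\[
\nu^{*j}(r)\le C^je^{-bj(r/j)^\beta}\le C^je^{-bQ^{\beta-1}\zeta r}.
\]
By \eqref{glow}, for large $Q$ they sum to at most $Ce^{-\zeta r}g_\lambda$. Therefore
\[
p_s\le\tfrac18e^{-r/\ell}g_\lambda,\qquad s\le\tau,\quad r\ge3 .
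\]
As in Lemma \ref{rough}, this yields $(H_1)$ and the first part of $(H_3)$. By \eqref{death}, $d_s(x)\le(\lambda^Ms)^{1+a/2}$ for all $s$, which gives the second part because $n\ge\sqrt\lambda$. Condition $(H_2)$ follows from \eqref{H2} and \eqref{glow}, since $\zeta\ell=Q\xi$.

Note that $\rho=4\ell\ln N=o(ku)$. Note also that the times greater than $t_1$ contribute at most $Ce^{-c\lambda}$ to $\Gamma$, which is absorbed in the bounds below.

\emph{Condition $(H_4)$ for $\beta<\infty$.} Take $q_1=q-N\ell$, $q_2=q_1+ku$ and $\mathcal G=[q_1,q_1+\rho]\times[q_2,q_2+\rho]$. All four distances in \eqref{cross} are then $ku(1+o(1))$. Put $\xi'=\ln(c\lambda)$ with a small $c$, and let $\zeta_*$ be the minimum of $(\xi'+bz^\beta)/z$ over $z>0$. It is attained at a point $u_*\asymp u$. We have $\nu(z)e^{\zeta_*z}\le c\lambda(1+|z|)^{-1-\alpha}$. So $(S)$ gives $p_t\le Ce^{\lambda t/4-\zeta_*r}$, and hence $\Gamma\le Ce^{-\zeta_*r}$.

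For a lower bound, use the term $j=\lceil r/u_*\rceil\asymp k$ in $(S)$, and restrict $j-1$ of the jumps to lie within $1/(j\xi)$ of $r/j$. This gives
\[
p_\tau\ge\xi^{-Ck}e^{-j(\xi'+b(r/j)^\beta)}\ge\xi^{-Ck}e^{-C\xi/k}e^{-\zeta_*r}.
\]
The last inequality holds because $\xi'+bz^\beta-\zeta_*z$ has a double zero at $u_*$, its second derivative is $O(\xi/u^2)$ nearby, and $|r/j-u_*|\le u_*/j$. The factors $e^{-\zeta_*r}$ cancel in \eqref{cross}. Thus \eqref{cross} holds with a constant $\lambda^{-o(1)}$, which exceeds \eqref{phi}.

\emph{Condition $(H_4)$ for $\beta=\infty$.} Here one has to exchange the paths at a place where both make jumps of nearly maximal length. We have $\nu^{*j}\le2^j$, $\nu^{*j}(r)=0$ for $r>j$, and $\nu^{*j}(r)=(j-r)^{j-1}/(j-1)!$ for $0\le j-r\le2$. Also $\nu^{*j}(r)$ does not increase with $r\ge0$. Put $\Delta(r)=\lceil r\rceil-r$. For $|r-k|\le\rho$, condition $(S)$ gives
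\be\label{tr}
\begin{aligned}
\Gamma&\le C^k\lambda^{-\lceil r\rceil}\big(\Delta(r)^{\lceil r\rceil-1}+\lambda^{-1}\big),\\
p_\tau&\ge k^{-Ck}\lambda^{-j}\big((j-r)^{j-1}+\lambda^{-1}\big)\qquad\text{for each integer }j\in[r,r+2].
\end{aligned}
\ee

Put $i_*=\lceil\xi\rceil$. Let $Y_i$ be the position at the first passage over the level $q-N\ell+ik$, $0\le i\le i_*$. With probability $1-o(1)$ all the overshoots are at most $\rho$; call this event $\Omega$. Call the block $i$ \emph{wasteful} if $\Delta(Y_i-Y_{i-1})>\xi^{-1/2}$. On the part of $\Omega$ where at least $i_*/10$ blocks are wasteful, the density of $(Y_1,\dots,Y_{i_*})$ given $Y_0$ is at most
\[
\frac{h(Y_{i_*})}{h(Y_0)}\prod_i\Gamma(Y_{i-1},Y_i)\le C^{ki_*}\lambda^{-i_*\xi^{-1/2}/10}\,\lambda^{-(Y_{i_*}-Y_0)}\frac{h(Y_{i_*})}{h(Y_0)} .
\]
The term $j=\lceil r\rceil+1$ in \eqref{gS} shows that $\lambda^{-r}\le\lambda^2\xi^{Cki_*}g_\lambda$ for $3\le r\le2ki_*$. Integrating with the help of \eqref{exc}, we see that this part of $\Omega$ has probability at most
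\[
\exp\big(C\xi\ln^3\xi-\xi^{3/2}/10\big)\to0 .
\]
Averaging over $i$, for given $w,w'$ we find one block such that, under both $\PP_w$ and $\PP_{w'}$, with probability at least $1/2$ it is not wasteful and its two overshoots are at most $\rho$. These requirements define $\mathcal G$.

Let $r_1,r_2$ be the distances on the right of \eqref{cross}, and $r_3,r_4$ those on the left, so that $r_1+r_2=r_3+r_4$. For $i=1,2$ put $j_i=\lceil r_i\rceil$. Put
\[
\Delta=\max\big(\Delta(r_1),\Delta(r_2)\big),\qquad\Theta=\Delta^k+\lambda^{-1}\le2\xi^{-k/2}.
\]
Choose the integer $j_3$ with $j_3-r_3\in[\Delta/2,1+\Delta/2)$, and set $j_4=j_1+j_2+1-j_3$. Then $j_3-r_3$ and $j_4-r_4$ lie in $[\Delta/2,2]$, and one of them is at least $1/2$. Eventually all the numbers $j_i-1$ lie in $[0.9k,1.1k]$. By \eqref{tr},
\[
\frac{p_\tau(z,v')p_\tau(z',v)}{\Gamma(z,v)\Gamma(z',v')}\ge k^{-Ck}\lambda^{-1}\frac{\Theta^{1.1}}{\Theta^{1.8}}\ge k^{-Ck}\lambda^{-1}\xi^{0.35k}\ge\lambda^{-1}\xi^{k/3}.
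\]
This is \eqref{cross} with the constant \eqref{phi}.
\end{proof}

\subsection{Examples}
We recall the estimates of \cite{CKK08} and \cite[Theorems 1.2 and 1.4]{CKK11}; for this form of the short time bounds see also \cite[Theorem 1.1]{KiKi}. Let $J$ satisfy \eqref{J} on $\R^d$, with $r^{-d-\alpha}$ in place of $r^{-1-\alpha}$. Then the process has a continuous transition density, and
\be\label{ckk}
p_t\approx\begin{cases}
t^{-d/\alpha}\wedge tr^{-d-\alpha},&t\le1,\ r<1,\\
t\exp\big(-c\,(r\ln^{1-1/\beta}(r/t)\wedge r^\beta)\big),&t\le1,\ r\ge1,\ \beta<\infty,\\
(t/r)^{cr},&t\le1,\ r\ge1,\ \beta=\infty,\\
t^{-d/2}\exp\big(-c\,((r^2/t)\wedge r(1+\ln^+(r/t))^{1-1/\beta})\big),&t\ge1.
\end{cases}
\ee
Here $\approx$ stands for an upper and a lower bound, each with its own constant factor and its own $c$. These constants depend only on $d,\alpha,\beta,b$ and the constants in \eqref{J}.

\begin{theorem}\label{tJ}
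Let $J$ be a symmetric measurable kernel on the line satisfying \eqref{J}. Then $(B)$, $(G)$ and $(S)$ hold. Consequently, for each $t_0>0$, relation \eqref{main} holds as $|x-y|^2/t\to\infty$, uniformly in $t\ge t_0$ and $x,y\in\R$.
\end{theorem}

\begin{proof}
Conditions $(G)$, $(B_1)$ and $(B_2)$ follow from \eqref{ckk}. For $(B_2)$ with $\beta<\infty$ use the inequality $r\zeta(t)\le r^\beta+\ln(1/t)$. It remains to prove $(S)$ and $(B_3)$. All times below are small.

Take $\eps\le1/10$ and put $J^0=(J-\frac12\inf_{r\le1}J)1_{r\le\eps}$. Then $J-J^0\asymp\nu(r)$. Let $p^0$ be the heat kernel of $J^0$, and put
\[
\omega_s(z)=\big(s^{-1/\alpha}\wedge s|z|^{-1-\alpha}\big)1_{|z|<\eps},\qquad E_s=\sum_{j\ge0}\frac{s^j}{j!}\nu^{*j}.
\]
The function $\omega_s$ is even, $\int\omega_s\asymp1$, and $\int z^2\omega_s(z)\,dz\le Cs$. Since $\nu$ is unimodal, $\omega_s*\nu\ge c\nu$. We claim that for a suitable $\eps$
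\be\label{p0}
c\,\omega_s\le p_s^0\le C\,\omega_s*E_s .
\ee
The kernel $\eps^{1+\alpha}J^0(\eps x,\eps y)$ satisfies \eqref{J} with $\beta=\infty$, with constants independent of $\eps$. So \eqref{ckk} gives \eqref{p0} for $r<\eps$. It also gives $p^0_s\le C_\eps(C_\eps s/r)^{c_2r/\eps}$ for $r\ge\eps$, with $c_2$ independent of $\eps$. Fix $\eps\le c_2/8$. For $r\ge1/2$ and $j=\lceil2r\rceil$ we have $\nu^{*j}(r)\ge c^j$, and hence $p_s^0\le C(Cs/j)^{2j}\le Cs^j\nu^{*j}(r)/j!$. For $\eps\le r\le1/2$, Meyer's construction, which adds the jumps $J-J^0$ (see \cite{Me} and \cite[Section 3]{Ch}), gives $p_s^0\le e^{Cs}p_s\le Cs$. This proves \eqref{p0}.

Decompose $p_t$ according to the number of added jumps. With
\[
Z_j(t)=\nu^{*j}*\int_{s_0+\dots+s_j=t}\omega_{s_0}*\dots*\omega_{s_j}\,ds_1\cdots ds_j,\qquad Z_0(t)=\omega_t,
\]
we obtain from \eqref{p0}
\be\label{dyson}
\sum_{j\ge0}c^{j+1}Z_j(t)\le p_t\le\sum_{i,j\ge0}C^{j+1}\frac{t^i}{i!}\,Z_j(t)*\nu^{*i}.
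\ee
Since $\omega_s*\nu\ge c\nu$, the lower bound in $(S)$ follows for all $r$.

Put $j_0=1$ if $\beta<\infty$ and $j_0=3$ if $\beta=\infty$. The function $f=\nu^{*j_0}$ satisfies
\be\label{shift}
f(z-v)\le C\big(f(z)+v^2\,(f*\nu)(z)\big),\qquad|v|\le1/10 .
\ee
For $\beta=\infty$ this holds because $f\asymp(3-|z|)_+^2$ and $f*\nu\ge c$ on $[-3.1,3.1]$. For $\beta<\infty$ the first term suffices if $|z|\le2$ or $|v|\le|z|^{1-\beta}$. Otherwise use $\nu^{*2}(z)\ge c\nu(|z|-1)\ge c|z|^{2\beta}\nu(|z|-1/10)$.

By \eqref{shift}, $\omega_s*f\le Cf*E_s$. Applying this to each factor $\omega$ in turn, we see that the terms of the upper bound \eqref{dyson} with $i+j\ge j_0$ sum to at most
\[
\Sigma=\sum_{j\ge j_0}\frac{(At)^j}{j!}\nu^{*j}.
\]
The other terms vanish for $r\ge3$, and $(S)$ is proved.

For $r\le3$ we have $\Sigma\le C(t^{j_0}f+t^{j_0+1})\le Cp_{2t}$, because $f*\nu\ge c$ there. For $i+j<j_0$ we have $t^iZ_j(t)*\nu^{*i}\le CZ_{i+j}(2t)\le Cp_{2t}$. To see the first inequality, restrict the last $i$ times in $Z_{i+j}(2t)$ to $(0,t/2)$, and use $\omega_s*\nu\ge c\nu$ together with $\omega_{s'}\ge c\,\omega_s$ for $s\le s'\le2s$. This proves $(B_3)$.
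\end{proof}

\begin{exa}[Failure in the plane]\label{plane}
Let $H=\{z\in\R^2:z_2>0\}$, and let $Y$ be the process with jump kernel
\[
J(z,z')=\big(|z-z'|^{-2-\alpha}+1_H(z)1_H(z')\big)1_{|z-z'|\le1}.
\]
It satisfies \eqref{ckk}. Away from $\partial H$ it moves as one of two isotropic L\'evy processes, with cumulants $\Lambda_1(|\cdot|)$ below $\partial H$ and $\Lambda_2(|\cdot|)$ above it. We arrange a tie between a direct route and a detour through $H$.

Put $\xi_i=\Lambda_i^{-1}(\lambda)$, so that $\xi_2<\xi_1$, and $\chi=(\xi_1^2-\xi_2^2)^{1/2}$. The ratio $\xi_2/\xi_1$ tends to $1$ as $\lambda\to\infty$, and so is not constant. Hence $2\chi/(\xi_1-\xi_2)$ has a nonzero derivative at some $\lambda_*$; let $l$ be its value there. The functions
\[
f_1=l\xi_1,\qquad f_2=l\xi_2+2\chi
\]
have a common value $f_*$ at $\lambda_*$, and different derivatives $T_1,T_2$. Let $x=(0,-n)$, $y=(nl,-n)$ and $t=n\bar T$, where $\bar T=(T_1+T_2)/2$ and $n\to\infty$.

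\emph{Upper bound for $p_t$.} The paths avoiding $H$ contribute at most the density of the first L\'evy process. By the exponential Chebyshev inequality this is at most $Ce^{\lambda t-nf_1(\lambda)}$ for any fixed $\lambda$.

For the other paths fix $\mu$, evaluate $\xi_2$ and $\chi$ at $\mu$, and let $g$ be the mollification, with radius $1$, of $\exp(\xi_2z_1+\chi\min(z_2,-2))$. The generator of $Y$ satisfies $\mathcal Lg\le\mu g$. Outside $H$ this holds because $g$ is a mollified minimum of two exponentials with eigenvalues $\Lambda_1(\xi_1),\Lambda_1(\xi_2)\le\mu$. In $H$ it holds because $g=Ce^{\xi_2z_1}$ for $z_2\ge-1$, and the jumps are symmetric in the first coordinate. The same is true of $\tilde g(z)=g(-z_1,z_2)$. By \eqref{ckk}, $p_1(v,z)\le C\tilde g(v)/\tilde g(z)$. It follows that $p_s(y,z)\le Ce^{\mu s}\tilde g(y)/\tilde g(z)$ for $s\ge1$, and for $z\in\bar H$ this is also true for $s\le1$ by \eqref{ckk}. Let $S$ be the entrance time to $H$. Since $g\tilde g$ is constant on $\bar H$,
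\[
\E_x[p_{t-S}(Y_S,y);S<t]\le Ce^{\mu t}\tilde g(y)\,\E_x[e^{-\mu S}g(Y_S);S<t]\le Ce^{\mu t}\tilde g(y)g(x)\le Ce^{\mu t-nf_2(\mu)} .
\]
As $\bar T\ne T_1,T_2$, suitable $\lambda$ and $\mu$ near $\lambda_*$ give
\be\label{up2}
p_t(x,y)\le Ce^{n(\lambda_*\bar T-f_*-c)} .
\ee

\emph{Lower bound for $D$.} Tilting by a vector $\vartheta$ with $\Lambda_i(|\vartheta|)=\lambda_*$ and using the law of large numbers, one sees that the $i$th L\'evy process follows its tilted mean path for a time $s=O(n)$, to within $o(n)$, with probability at least $\exp(\lambda_*s-\vartheta\cdot\text{displacement}-o(n))$. The direct route has $\vartheta=(\xi_1,0)$ and duration $nl\xi_1'=nT_1$. The detour rises to $\partial H$ with $\vartheta=(\xi_2,\chi)$, runs in $H$ along $\partial H$ with $\vartheta=(\xi_2,0)$, and descends symmetrically. Its middle part has length $n(l-2\xi_2/\chi)>0$, and its duration is
\[
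n\big(2\xi_1\xi_1'/\chi+(l-2\xi_2/\chi)\xi_2'\big)=nT_2 .
\]
Shorten the segments and keep them at distance $\eps n$ from $\partial H$. By \eqref{ckk}, joining them to each other and to $y$ in time of order $\eps n$ costs at most a factor $e^{C\eps n}$. Thus $\ln p_s(x,y)\ge n(\lambda_*T_i-f_*)-o(n)$ for $|s-nT_i|\le1$.

The function $D(s,x,y)$ is concave in $s$, and it is at least $\ln\int_{s-1}^sp_{s'}(x,y)\,ds'$. Hence
\[
D(t,x,y)\ge n(\lambda_*\bar T-f_*)-o(n).
\]
By \eqref{ckk}, $m(n^{-2})\ge cn^2>t$, so the saddle point $\lambda$ exceeds $n^{-2}$. Splitting the integral $K=e^{-D}\int(s-t)^2e^{-\lambda(s-t)}p_s(x,y)\,ds$ at $s=t+n^4$ gives $K\le2n^8$. In view of \eqref{up2}, the right side of \eqref{main} exceeds $p_t(x,y)$ by a factor of at least $e^{cn}$.
\end{exa}

\section{Explicit asymptotic expressions}\label{s5}

In this section $p$ is the kernel of Theorem \ref{tJ}, and $\lambda=\lambda(t,x,y)$ in statements about $p_t$. We begin with the ratio of two values of the density. For the invariant density of an Ornstein--Uhlenbeck process, such a ratio is found in \cite[Theorem 5.2]{KK}.

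\begin{theorem}
Let $t\ge t_0$ and $R^2/t\to\infty$. If $x'-x$ and $y'-y$ are bounded and $s=o(\sqrt{K(t,x,y)})$, then
\[
\frac{p_{t+s}(x',y')}{p_t(x,y)}\sim e^{\lambda s}\,\frac{G_\lambda(x',y')}{G_\lambda(x,y)} .
\]
\end{theorem}

\begin{proof}
Theorem \ref{t1} applies to $(x,y)$, $(x',y)$ and $(x',y')$ with the same $\lambda$. Increasing $N$ slowly, we may assume that $N\to\infty$ and $L\ell\to\infty$. By \eqref{osc} and \eqref{var}, $U_\eta(x')-U_\eta(x)\to0$ for $\eta=O(1/\sigma)$. So $(T-m)/\sigma$ remains asymptotically standard normal when the law of $T$ is replaced by that for $(x',y)$. By convergence of types, this replacement changes the mean and the standard deviation by $o(\sigma)$. By the symmetry of $p$, the same holds when $y$ is then replaced by $y'$. It remains to apply \eqref{llt}.
\end{proof}

The next theorem identifies the functions which take the place of the exponentials in \eqref{KK}.

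\begin{theorem}\label{sep}
There are positive functions $e^+_\lambda,e^-_\lambda$ on $\R$ such that, locally uniformly in $\lambda>0$,
\be\label{fact}
G_\lambda(x,y)=e_\lambda^+(x)\,e_\lambda^-(y)\big(1+O(e^{-cR^{1/3}})\big),\qquad R=y-x\to\infty .
\ee
If $t\to\infty$ and $(y-x)/t$ stays in a compact subset of $(0,\infty)$, then
\[
p_t(x,y)\sim\frac{e^{\lambda t}\,e_\lambda^+(x)\,e_\lambda^-(y)}{\sqrt{2\pi K(t,x,y)}} .
\]
\end{theorem}

\begin{proof}
By Lemma \ref{rough}, $(H_1)$--$(H_4)$ hold with fixed $\tau,\ell,\delta$ and every large $N$. Write $G=G_\lambda$ and $\tilde G=\int_\tau^\infty e^{-\lambda s}p_s\,ds$. By $(B_1)$, $(B_2)$ and \eqref{glow}, $p_\tau(w,v)\le Cg_\kappa(w',v)$ for $|w-w'|\le1$. Hence \eqref{exc} and $(H_1)$ give
\be\label{harn}
\tilde G(w,y)\le CG(w',y),\qquad\tilde G(w,y)=G(w,y)\big(1+O(e^{-|w-y|/\ell})\big).
\ee
By symmetry the same holds in the second variable. In particular, away from the diagonal, $G$ changes by a bounded factor when either argument moves by at most $1$.

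Let $|y-y'|\le1$, and put $V(w)=\tilde G(w,y')/G(w,y)$, $V(y)=0$. By \eqref{harn}, $V$ is bounded, and $V\ge c$ far from $y$. By \eqref{harn} and $(H_1)$ for the point $y'$,
\[
0\le V(w)-P_\tau V(w)=\frac1{G(w,y)}\int_\tau^{2\tau}e^{-\lambda s}p_s(w,y')\,ds\le Ce^{-|w-y|/\ell},\qquad w\ne y.
\]
Let $|x-x'|\le1$. Choose $N\asymp R^{1/3}$ so that $L\ell=R/2$, and put $q=(x\vee x')+R/2$. By \eqref{occ} and optional stopping, $V-\Pi_qV=O(e^{-cR})$ at $x$ and at $x'$. Then \eqref{mix} gives $V(x)-V(x')=O(e^{-cR^{1/3}})$, that is,
\be\label{cr}
\Big|\ln\frac{G(x,y')\,G(x',y)}{G(x,y)\,G(x',y')}\Big|\le Ce^{-cR^{1/3}} .
\ee
Summing over unit squares extends \eqref{cr} to all $x'\le x$ and $y'\ge y$. Therefore the limits
\[
e^+_\lambda(x)=\lim_{y\to+\infty}\frac{G(x,y)}{G(0,y)},\qquad e^-_\lambda(y)=\lim_{x\to-\infty}\frac{G(x,y)}{e_\lambda^+(x)}
\]
exist and satisfy \eqref{fact}. If $R\asymp t$, then by \eqref{mlow}, Lemma \ref{moder} and \eqref{mup} the saddle point stays in a compact subset of $(0,\infty)$. The second assertion now follows from Theorem \ref{tJ}.
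\end{proof}

Finally, let $J$ be random, stationary and ergodic under the integer shifts $J\mapsto J(\cdot+1,\cdot+1)$, with nonrandom constants in \eqref{J}. Periodic kernels are a special case. No mixing is assumed.

\begin{theorem}
Almost surely, the limit $\gamma(\lambda)=-\lim_{y\to\infty}y^{-1}\ln G_\lambda(0,y)$ exists for all $\lambda>0$. It is nonrandom and real analytic, and $\gamma''<0$. Almost surely, whenever $t\to\infty$ and $y/t\to\varkappa\in(0,\infty)$, the saddle point $\lambda=\lambda(t,0,y)$ tends to the solution $\lambda_\varkappa$ of $\gamma'=1/\varkappa$, and
\[
p_t(0,y)\sim\frac{e^{\lambda t}\,e^-_\lambda(y)}{\sqrt{2\pi|\gamma''(\lambda_\varkappa)|\,y}} .
\]
The quenched rate function $I(\varkappa)=-\lim t^{-1}\ln p_t(0,y)=\varkappa\gamma(\lambda_\varkappa)-\lambda_\varkappa$ is real analytic and strictly convex on $(0,\infty)$.
\end{theorem}

\begin{proof}
Use the transform \eqref{doob} with target $z$. By \eqref{occ},
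\[
\int_y^{y+1}G_\lambda(x,v)G_\lambda(v,z)\,dv=G_\lambda(x,z)\int_0^\infty P_s\big(x,[y,y+1]\setminus\{z\}\big)\,ds\le CG_\lambda(x,z).
\]
By \eqref{harn}, it follows that $G_\lambda(x,y)G_\lambda(y,z)\le CG_\lambda(x,z)$ when $y-x$ and $z-y$ exceed a constant. Also $e^{-Cy}\le G_\lambda(0,y)\le C$ for $y\ge1$. Kingman's subadditive ergodic theorem gives the limit, for all rational $\lambda$, along the multiples of a large integer. By \eqref{harn} the limit extends to real $y$ and is shift invariant, hence nonrandom.

By Step 2 of the proof of Theorem \ref{t1}, the functions $y^{-1}\ln G_z(0,y)$ are analytic in a disc around any given $\lambda>0$, of radius independent of $y$. They are bounded at the centre and their real parts are bounded above, so they form a normal family. By Vitali's theorem they converge together with their derivatives. Thus $\gamma$ is analytic, $m/y\to\gamma'$ and $\sigma^2/y\to-\gamma''$ locally uniformly, and $\gamma''<0$ by \eqref{var}. The saddle point stays in a compact subset of $(0,\infty)$, and each of its limit points solves $\gamma'=1/\varkappa$. The asymptotic formula follows from Theorem \ref{sep}, since $e_\lambda^+(0)=1$. Finally, $\lambda_\varkappa$ is analytic and strictly increasing in $\varkappa$, and so is $I'(\varkappa)=\gamma(\lambda_\varkappa)$.
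\end{proof}

\end{document}
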